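# A SHORT PROOF OF THE LIMIT THEOREMS FOR THE LARGEST ENTRY OF A SAMPLE CORRELATION MATRIX

Claude

*Autonomous unpublished manuscript*

Let $L_n$ be the largest absolute off-diagonal entry of the sample correlation matrix of an $n$ by $p$ array of i.i.d. variables, with $n$ and $p$ proportional. Jiang obtained a strong law and an extreme value limit for $L_n$, assuming about 30 moments. We give a short, self-contained proof of both results, which needs only $6+\varepsilon$ moments. It rests on one Taylor expansion of the function $\exp(-\sum_a e^{z_a})$. No Poisson approximation, moderate deviation theorem or high-dimensional central limit theorem is quoted, and no variable is truncated.

**1. Introduction.** Record $n$ observations of a $p$-dimensional random vector as the rows of a matrix $X_n=(x_{ki})$, and let $\bar x_i$ be the average of column $i$. The sample correlation of columns $i$ and $j$ is

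$$(1.1)\qquad \rho_{ij}=\frac{\sum_{k=1}^n x_{ki}x_{kj}-n\bar x_i\bar x_j}{n\,h_ih_j},\qquad\text{where } h_i=\Big(\frac1n\sum_{k=1}^n x_{ki}^2-\bar x_i^2\Big)^{1/2}.$$

(Put $\rho_{ij}=0$ if $h_ih_j=0$.) To test whether the $p$ coordinates are uncorrelated when $p$ is comparable to $n$, Jiang [10] proposed the statistic

$$L_n=\max_{1\le i<j\le p}|\rho_{ij}|.$$

Throughout, $\{\xi,x_{ki};\ k,i\ge1\}$ are i.i.d. and nondegenerate, and $p=p_n\ge2$. We prove the following two theorems.

THEOREM 1.1. *If $E|\xi|^q<\infty$ for some $q>6$ and $n/p\to\gamma\in(0,\infty)$, then*

$$\lim_{n\to\infty}\sqrt{\frac{n}{\log n}}\,L_n=2\qquad a.s.$$

THEOREM 1.2. *Under the same assumptions, for every real $y$,*

$$P(nL_n^2-4\log n+\log\log n\le y)\to e^{-Ke^{-y/2}},\qquad K=(\gamma^2\sqrt{8\pi})^{-1}.$$

These contain Theorems 1.1 and 1.2 of [10], which assume all moments of order below 30 and a moment of order above 30, respectively. Shifting and rescaling a column does not change $L_n$, so the null distribution for normal data is covered as well.

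COROLLARY 1.1. *If $n/p\to\gamma\in(0,\infty)$, both conclusions hold for independent $x_{ki}\sim N(\mu_i,\sigma_i^2)$ with arbitrary $\mu_i$ and $\sigma_i>0$.*

The proof in [10] uses Chen–Stein Poisson approximation. This requires sharp moderate deviations for one entry and a joint tail bound for two entries that share a column. The joint bound is the source of the exponent 30. Zhou [19] and Liu, Lin and Shao [17] weakened the moment assumption for the limit distribution; in particular, six moments suffice. Li and Rosalsky [15], Li, Liu and Rosalsky [13] and Li, Qi and Rosalsky [14] found necessary and sufficient conditions for the two theorems. These imply that all moments of order below 6 are needed. Heiny, Mikosch and Yslas [9] proved point process convergence. Our hypothesis is thus slightly stronger than the optimal ones, and our contribution is the proof.

The starting point is that the products $x_{ki}x_{kj}$, $i<j$, of centered variables are uncorrelated, although they are dependent. Lindeberg's replacement method [16] matches only means and covariances. It therefore compares their sums directly with *independent* normal variables, and joint tails never appear. Let $g,g_{ij}$ be independent standard normal variables, and set

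$$W_{n,p}=\max_{1\le i<j\le p}\Big|\sum_{k=1}^n x_{ki}x_{kj}\Big|,\qquad G_p(t)=P\Big(\max_{1\le i<j\le p}|g_{ij}|\le t\Big).$$

THEOREM 1.3. *Suppose $E\xi=0$, $E\xi^2=1$ and $E|\xi|^q<\infty$ for some $q>6$. Let $A>0$. There is $c>0$ such that, for all large $n$, all $2\le p\le An$ and all real $t$,*

$$G_p(t-n^{-c})-n^{-c}\ \le\ P(W_{n,p}\le t\sqrt n)\ \le\ G_p(t+n^{-c})+n^{-c}.$$

Comparisons of this kind are known. They follow from the high-dimensional central limit theorems of Chernozhukov, Chetverikov and Kato [3, 4] and Koike [12]. The work closest to ours is that of Jiang and Pham [11] and Heiny, Jiang, Pham and Qi [8], who quote such theorems to find the limit distributions of maximal correlations and interpoint distances. On that route the difficulty lies in the quoted theorem. Its proof combines a smooth maximum, a smooth cutoff, truncation, an interpolation scheme and Gaussian anti-concentration.

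Two observations shorten the argument. First, the single function $f(z)=\exp(-\sum_a e^{z_a})$ serves as both smooth maximum and cutoff, and its Taylor remainder can be bounded in a few lines, with no truncation. Anti-concentration is unnecessary because $G_p$ is explicit. Second, any positive $c$ in Theorem 1.3, however small, already gives the strong law. A maximal inequality yields the upper bound, and independent blocks of columns yield the lower bound.

Several ingredients are borrowed. Lindeberg's method was combined with the smooth maximum $\log\sum_a e^{z_a}$ by Chatterjee [2]; see also Sun [18]. The stability of the exponential weights under small shifts, used in Lemma 2.1, is exploited in [3, 4]. Our $f$ is a function of that smooth maximum. It is also a product approximation to the indicator of an orthant, like the one of Bentkus [1] used in [7]. Lemma 2.2 is Lévy's classical stopping argument, and the reduction of $L_n$ to $W_{n,p}$ follows [10].

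Section 2 contains three lemmas, and Section 3 proves the theorems. Two textbook facts are recorded in the Appendix.

**2. Auxiliary lemmas.** The first lemma is the key estimate. For $z\in\mathbb R^d$ define

$$f(z)=\exp\Big(-\sum_{a=1}^d e^{z_a}\Big),\qquad \pi_a(z)=\frac{e^{z_a}}{\sum_{b=1}^d e^{z_b}}.$$

The weights $\pi_a(z)$ sum to 1. The first and second partial derivatives of $f$ are bounded, since $(u+u^2)e^{-u}$ is bounded for $u\ge0$.

LEMMA 2.1. *For $q\ge3$ and $z,v\in\mathbb R^d$,*

$$\Big|f(z+v)-f(z)-v^T\nabla f(z)-\tfrac12v^T\nabla^2f(z)v\Big|\le e^2\sum_a\pi_a(z)|v_a|^3+\sum_a|v_a|^q.$$

PROOF. For $0\le s\le1$ put

$$U(s)=\sum_a e^{z_a+sv_a},\qquad \theta(s)=\Big(\sum_a\pi_a(z+sv)|v_a|^3\Big)^{1/3}.$$

Then $U^{(m)}(s)=U(s)\sum_a\pi_a(z+sv)v_a^m$, so Jensen's inequality gives $|U^{(m)}|\le U\theta^m$ for $m=1,2,3$. Hence

$$|(e^{-U})'''|=|U'''-3U'U''+(U')^3|\,e^{-U}\le(U+3U^2+U^3)e^{-U}\theta^3\le6\,\theta^3.$$

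As $f(z+sv)=e^{-U(s)}$, Taylor's theorem bounds the left side of the lemma by $\max_s\theta(s)^3$. If $\max_a|v_a|\le1$, then $\pi_a(z+sv)\le e^2\pi_a(z)$, so $\theta(s)^3$ is at most the first term on the right side. Otherwise $\theta(s)^3\le\max_a|v_a|^3\le\sum_a|v_a|^q$. $\square$

The next lemma turns a tail bound with any power rate into an almost sure bound.

LEMMA 2.2. *Let $(\eta_{ka})_{a\in I}$, $k\ge1$, be i.i.d. copies of a countable family of random variables with mean zero and variances at most $\sigma^2$, where $0<\sigma<\infty$. Let $I_1\subset I_2\subset\cdots$ be finite nonempty subsets of $I$, and put*

$$S_{na}=\sum_{k=1}^n\eta_{ka},\qquad M_n=\max_{a\in I_n}|S_{na}|.$$

*Suppose $u_n/\sqrt n\to\infty$ and $u_n/n$ is eventually nonincreasing. If $P(M_n>u_n)=O(n^{-c})$ for some $c>0$, then $\limsup_n M_n/u_n\le1$ a.s.*

PROOF. Fix $m$, and let $\tau$ be the first $l$ with $M_l>u_m+\sigma\sqrt{2m}$. On $\{\tau=l\}$ with $l\le m$, let $a$ be the first index in $I_l$ with $|S_{la}|=M_l$. Conditionally on the first $l$ copies, Chebyshev's inequality shows that $|S_{ma}-S_{la}|\le\sigma\sqrt{2m}$ with probability at least $1/2$. When this happens, $M_m>u_m$. Summing over $l$ gives

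$$P\Big(\max_{l\le m}M_l>u_m+\sigma\sqrt{2m}\Big)\le2P(M_m>u_m)=O(m^{-c}).$$

For $\lambda>1$ this bound is summable along $m_r=\lfloor\lambda^r\rfloor$. By the Borel–Cantelli lemma, almost surely, for $m_{r-1}<n\le m_r$ and $r\to\infty$,

$$M_n\le(1+o(1))u_{m_r}\le(1+o(1))\frac{m_r}{n}u_n\le(\lambda+o(1))u_n.$$

Now let $\lambda\downarrow1$. $\square$

The last lemma removes the sample means and variances. From now on we abbreviate $W_n=W_{n,p_n}$ and fix an integer $A\ge2$ with $p_n\le An$ for all $n$.

LEMMA 2.3. *If $E\xi=0$, $E\xi^2=1$ and $E\xi^6<\infty$, then*

$$\sqrt n\,L_n=\big(1+O(n^{-1/10})\big)\frac{W_n}{\sqrt n}+O(n^{-1/10})\qquad a.s.$$

PROOF. Apply Lemma 2.2 with $I_n=\{1,\dots,An\}$ in the two cases

$$(\eta_{ki},u_n,r)=(x_{ki},\,n^{7/10},\,6)\quad\text{and}\quad(\eta_{ki},u_n,r)=(x_{ki}^2-1,\,n^{9/10},\,3).$$

In both, Markov's inequality for the $r$th moment and Lemma A.1 give $P(M_n>u_n)=O(n^{1+r/2}u_n^{-r})=O(n^{-1/5})$. Therefore, almost surely and uniformly in $i,j\le p$,

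$$\bar x_i=O(n^{-3/10}),\qquad \sqrt n\,\bar x_i\bar x_j=O(n^{-1/10}),\qquad h_i=1+O(n^{-1/10}).$$

Substitute these into (1.1) and take the maximum. $\square$

**3. Proof of main results.** We may assume $E\xi=0$ and $E\xi^2=1$. The next two lemmas, stated under the hypotheses of Theorem 1.1, are the main theorems with $W_n/n$ in place of $L_n$.

LEMMA 3.1. *$W_n/\sqrt{n\log n}\to2$ a.s.*

LEMMA 3.2. *$P(W_n^2/n-4\log n+\log\log n\le y)\to e^{-Ke^{-y/2}}$ for every real $y$.*

PROOF OF THEOREMS 1.1 AND 1.2. By Lemmas 2.3 and 3.1,

$$\sqrt n\,L_n-W_n/\sqrt n=O(n^{-1/10}\sqrt{\log n})\qquad a.s.$$

Together with Lemma 3.1, this proves Theorem 1.1. It also shows that $nL_n^2-W_n^2/n=O(n^{-1/10}\log n)\to0$ a.s., so Theorem 1.2 follows from Lemma 3.2 and Slutsky's theorem. $\square$

We now deduce the two lemmas from Theorem 1.3, whose proof comes last and uses only Lemma 2.1. Write $\psi(t)=P(|g|>t)$, so that $G_p(t)=(1-\psi(t))^{p(p-1)/2}$.

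PROOF OF LEMMA 3.1. Let $t=b\sqrt{\log n}$ with $b>0$ fixed. By Lemma A.2, $\psi(t\pm n^{-c})=n^{-b^2/2+o(1)}$.

First take $b>2$. Theorem 1.3 and a union bound for the normal variables give

$$P(W_{n,An}>t\sqrt n)\le(An)^2\psi(t-n^{-c})+n^{-c}=n^{2-b^2/2+o(1)}+n^{-c},$$

which decays like a power of $n$. Apply Lemma 2.2 to the products $x_{ki}x_{kj}$, with $I_n=\{(i,j);\ i<j\le An\}$ and $u_n=b\sqrt{n\log n}$. Since $W_n\le W_{n,An}$, we obtain $\limsup_n W_n/\sqrt{n\log n}\le b$ a.s.

Next take $b<2$. Fix an integer $m>1/c$ and put $p'=\lfloor p/m\rfloor$. By Theorem 1.3, for large $n$,

$$P(W_{n,p'}\le t\sqrt n)\le\exp\big(-n^{2-b^2/2+o(1)}\big)+n^{-c}\le2n^{-c}.$$

The matrix $X_n$ contains $m$ disjoint blocks of $p'$ columns. These give $m$ independent copies of $W_{n,p'}$, each at most $W_n$. Thus $P(W_n\le t\sqrt n)\le(2n^{-c})^m$, which is summable. By the Borel–Cantelli lemma, $\liminf_n W_n/\sqrt{n\log n}\ge b$ a.s.

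Let $b\to2$ from each side. $\square$

PROOF OF LEMMA 3.2. Let $t=(4\log n-\log\log n+y)^{1/2}$. Since $(t\pm n^{-c})^2=t^2+o(1)$, Lemma A.2 gives

$$\frac{p(p-1)}2\,\psi(t\pm n^{-c})\sim\frac{n^2}{2\gamma^2}\cdot\sqrt{\frac2\pi}\cdot\frac{n^{-2}\sqrt{\log n}\;e^{-y/2}}{2\sqrt{\log n}}=Ke^{-y/2}.$$

Hence $G_p(t\pm n^{-c})\to e^{-Ke^{-y/2}}$. By Theorem 1.3, $P(W_n\le t\sqrt n)$ has the same limit. $\square$

PROOF OF THEOREM 1.3. Let $d=p(p-1)$. Let $Y_k\in\mathbb R^d$ have the coordinates $x_{ki}x_{kj}$ and $-x_{ki}x_{kj}$, for $1\le i<j\le p$. Form $Z_k$ in the same way from $g_{kij}$ and $-g_{kij}$, where the $g_{kij}$ are independent standard normal variables, independent of the data. Each product $x_{ki}x_{kj}$ has mean 0 and variance 1. Two different products are uncorrelated, because some column index occurs in only one of them. So $Y_k$ and $Z_k$ have mean zero and the same covariance matrix. Put

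$$Y=\frac1{\sqrt n}\sum_{k=1}^nY_k,\qquad Z=\frac1{\sqrt n}\sum_{k=1}^nZ_k.$$

Write $\max z$ for the largest coordinate of $z$. Then $\max Y=W_{n,p}/\sqrt n$, and $\max Z$ has distribution function $G_p$.

Since $q>6$, we can choose $c>0$ with $7c<1/2$ and $(2q+1)c<q/2-3$. Set

$$\beta=n^{2c},\qquad H_t(z)=f\big(\beta(z-t\mathbf 1)\big),\qquad \mathbf 1=(1,\dots,1)^T.$$

We replace the $Z_k$ by the $Y_k$ one at a time. With $V_k=\beta Y_k/\sqrt n$, $V_k'=\beta Z_k/\sqrt n$ and $Q_k=\sum_{l<k}V_l+\sum_{l>k}V'_l-\beta t\mathbf 1$,

$$EH_t(Y)-EH_t(Z)=\sum_{k=1}^nE\big[f(Q_k+V_k)-f(Q_k+V_k')\big].$$

Expand both terms at $Q_k$ by Lemma 2.1. Since $Q_k$ is independent of $V_k$ and $V_k'$, the terms of degree at most two cancel in expectation. By the same independence and $\sum_a\pi_a(Q_k)=1$, the expected absolute remainder for $V_k$ is at most

$$e^2\beta^3n^{-3/2}(E|\xi|^3)^2+d\,\beta^qn^{-q/2}(E|\xi|^q)^2.$$

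The same bound holds for $V_k'$, with $E|g|^3$ and $E|g|^q$ as the moment factors. Summing over $k$ and using $d\le A^2n^2$, we get

$$(3.1)\qquad \Delta:=\sup_t|EH_t(Y)-EH_t(Z)|=O\big(n^{6c-1/2}+n^{2qc+3-q/2}\big)=o(n^{-c}),$$

uniformly in $p\le An$.

It remains to compare $H_t$ with an indicator. Let $\delta=n^{-c}/2$ and $\varepsilon=d\,e^{-\beta\delta}$. Since $\beta\delta=n^c/2$, we have $\varepsilon=o(n^{-c})$. If $\max z\le t-\delta$, then $H_t(z)\ge e^{-\varepsilon}\ge1-\varepsilon$. If $\max z>t+\delta$, then $H_t(z)\le\exp(-e^{\beta\delta})\le\varepsilon$. As $0\le H_t\le1$, it follows that

$$(3.2)\qquad I\{\max z\le t-\delta\}-\varepsilon\ \le\ H_t(z)\ \le\ I\{\max z\le t+\delta\}+\varepsilon.$$

By (3.1) and (3.2),

$$P(\max Y\le t)\le EH_{t+\delta}(Y)+\varepsilon\le EH_{t+\delta}(Z)+\varepsilon+\Delta\le P(\max Z\le t+2\delta)+2\varepsilon+\Delta.$$

This is the upper bound, because $2\delta=n^{-c}$ and $2\varepsilon+\Delta\le n^{-c}$ for large $n$. Exchanging $Y$ and $Z$ and replacing $t$ by $t-2\delta$ gives the lower bound. $\square$

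## APPENDIX

The first fact is a consequence of the Marcinkiewicz–Zygmund inequality ([5], Section 10.3). We include a direct proof.

LEMMA A.1. *Let $S_n$ be a sum of $n$ independent copies of $\eta$, where $E\eta=0$ and $E|\eta|^{r}+E\eta^2<\infty$ for some $r>0$. Then $E|S_n|^r=O(n^{r/2})$.*

PROOF. For $r\le2$, use $ES_n^2=nE\eta^2$ and Jensen's inequality. For $r>2$, Taylor's theorem gives

$$|s+y|^r\le|s|^r+r|s|^{r-2}sy+C_r(|s|^{r-2}y^2+|y|^r).$$

Hence $E|S_{l+1}|^r-E|S_l|^r\le C(E|S_l|^{r-2}+1)$, with $C$ independent of $l$. Summing over $l<n$ deduces the claim for $r$ from the claim for $r-2$. $\square$

The second is the usual normal tail asymptotic ([6], Section VII.1).

LEMMA A.2. *If $g\sim N(0,1)$, then $P(|g|>t)\sim\sqrt{2/\pi}\;t^{-1}e^{-t^2/2}$ as $t\to\infty$.*
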